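\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{introsix}{Theorem 6.3}
\newtheorem*{introseven}{Theorem 7.1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\wM}{\widetilde M}
\newcommand{\wK}{\widehat K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}

\title[Weyl connections on compact manifolds]
{Weyl connections of negative and non-positive curvature on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D20, 53C18 (37D40, 53C21)}

\begin{document}

\begin{abstract}
We prove that the Gaussian thermostat of a Weyl connection with
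negative sectional curvatures on a compact manifold is a mixing Anosov
flow, and that it has positive entropy production unless the connection
is Riemannian. The manifold is aspherical and its fundamental group is
Gromov hyperbolic. This decides two conjectures of Wojtkowski from 2002.
Non-positive curvature behaves in the opposite way: every compact
3-manifold, the sphere included, carries a Weyl connection with
non-positive sectional curvatures.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a vector field on an $n$-dimensional manifold $M$ with a
Riemannian metric $g=\langle\cdot,\cdot\rangle$ and the Levi-Civita
connection $\nabla$, and let $\varphi=\langle E,\cdot\rangle$. The pair
$(g,E)$ defines the Weyl connection, \cite{F},
\[
\widehat\nabla_XY=\nabla_XY+\varphi(Y)X+\varphi(X)Y-\langle X,Y\rangle E .
\]
It is the Levi-Civita connection of a metric conformal to $g$ exactly
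when $E$ is a gradient. Let $\widehat R_a(X,Y)$ be the anti-symmetric
part of its curvature operator. For a plane $\Pi$ with an orthonormal
basis $X,Y$ the sectional curvature
$\wK(\Pi)=\langle\widehat R_a(X,Y)Y,X\rangle$ is given by, \cite{W1},
\begin{equation}\label{curv}
\wK(\Pi)=K(\Pi)-|E_\perp|^2-\dv_\Pi E .
\end{equation}
Here $K$ is the sectional curvature of $g$, $E_\perp$ is the component of
$E$ orthogonal to $\Pi$, and
$\dv_\Pi E=\langle\nabla_XE,X\rangle+\langle\nabla_YE,Y\rangle$.
The sign of $\wK(\Pi)$ depends only on the connection. We call the
connection {\it negative}, or {\it non-positive}, if all its sectional
curvatures are such.

The geodesics of $\widehat\nabla$, parametrized by the arc length of $g$,
are the trajectories of the {\it Gaussian thermostat}
\begin{equation}\label{therm}
\frac{dx}{dt}=v,\qquad \nabla_vv=E-\langle E,v\rangle v,\qquad |v|=1,
\end{equation}
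a basic model of nonequilibrium statistical mechanics. These equations
define a flow $\Phi^t$ on the unit tangent bundle $\pi:SM\to M$, called
the {\it W-flow}.

Wojtkowski, \cite{W1,W2}, began the extension of the theory of geodesic
flows in negative curvature to W-flows. He proved that a negative Weyl
connection on a compact surface gives a transitive Anosov flow. For
$n\geq3$ he obtained a dominated splitting with exponential growth and
decay of volumes. The Anosov property was obtained only under the
stronger condition
\begin{equation}\label{quarter}
\wK(\Pi)+\tfrac14|E_\Pi|^2<0,\qquad E_\Pi=E-E_\perp .
\end{equation}
In his ICM address he conjectured that for $n\geq 3$ there are negative
Weyl connections whose W-flows are not Anosov
(\cite{W2}, Conjecture 5.1), and he suggested that non-transitive Anosov
W-flows may occur as well. On the side of topology, he conjectured that
tori carry no negative Weyl connections (\cite{W2}, Conjecture 5.3).
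He also asked for a negative Weyl connection on a manifold which has no
Riemannian metric of negative curvature (\cite{W1}, see
\cite{D-T}, Problem 1).

Later work on these questions concerned flat conformal classes,
\cite{W3}, and homogeneous connections, in the paper of Tereszkiewicz and
Wojtkowski, \cite{T-W}, and its sequels \cite{B-J-T,D-T}. Dairbekov and
Paternain proved that the entropy production is positive, unless $E$ is a
gradient, for Anosov thermostats on surfaces, \cite{D-P1}, and in higher
dimensions near equilibrium or under the condition \eqref{quarter},
\cite{D-P2}.

We treat arbitrary negative Weyl connections.

\begin{mainthm}
Let $(g,E)$ define a negative Weyl connection on a compact manifold $M$
of dimension $n\geq3$. Then

(i) the W-flow is a topologically mixing Anosov flow;

(ii) the universal cover of $M$ is diffeomorphic to $\mathbb R^n$, any two
of its points are joined by a unique Weyl geodesic, and $\pi_1(M)$ is a
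Gromov hyperbolic group with boundary $\mathbb S^{n-1}$;

(iii) the W-flow is orbit equivalent to the geodesic flow of any
Riemannian metric of negative curvature that $M$ may carry;

(iv) the entropy production of the SRB measure is positive, unless $E$ is
a gradient.
\end{mainthm}

Thus Conjecture 5.1 of \cite{W2} is false, there are no non-transitive
examples, and Conjecture 5.3 is true. It also follows that a compact
3-manifold carries a negative Weyl connection if and only if it is
hyperbolic (Corollary~\ref{top}). For $n\geq4$ we do not decide whether
$M$ must carry a Riemannian metric of negative curvature.

In Section 2 we linearize the W-flow. In Section 3 we prove the Anosov
property. We use the same cones as \cite{W1}, but we measure the growth of
vectors in a cone by a function homogeneous of degree one, rather than by
a quadratic form. This removes the term responsible for \eqref{quarter}.

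In Section 4 we prove (ii), (iii) and the mixing property. For Anosov
geodesic flows and Hamiltonian systems, results of this kind go back to
Klingenberg, \cite{Kl}, Ruggiero, \cite{Ru}, and Merry and Paternain,
\cite{M-P}; for $n=2$ see Ghys, \cite{Gh}. Weyl geodesics do not in
general minimize a length, and we work with Jacobi fields only.
Section 5 contains the proof of (iv).

In Section 6 we turn to non-positive connections. The compact examples in
\cite{W3,T-W} come from parallel vector fields, as on
$\mathbb S^1\times N$, and from solvable groups. The rigidity theorems of
these papers suggest that there are few others. We show that in dimension
3 non-positivity places no restriction on the manifold.

\begin{introsix}
Every compact 3-manifold carries a non-positive Weyl connection. So does
the sphere $\mathbb S^4$.
\end{introsix}

Rigidity is restored by the stronger condition introduced in \cite{T-W}.
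A field $E$ is {\it stretched non-positive} (SNP) if $(g,\gamma E)$ defines
a non-positive connection for all sufficiently large $\gamma$. The main
theorem of \cite{T-W} states that invariant SNP fields on homogeneous
spaces of unimodular groups are parallel. The case of general compact
manifolds was left open there. We settle it in Section 7.

\begin{introseven}
A divergence free SNP vector field on a compact Riemannian manifold is
parallel.
\end{introseven}

In the whole paper $M$ is connected and without boundary, $n\geq3$, and
all the data are $C^\infty$.

\section{Linearization of the W-flow}

It is convenient to replace $\widehat\nabla$ by the connection
\[
D_XY=\widehat\nabla_XY-\varphi(X)Y
=\nabla_XY+\varphi(Y)X-\langle X,Y\rangle E .
\]
It preserves $g$, its torsion is $T(X,Y)=\varphi(Y)X-\varphi(X)Y$, and its
curvature is $\widehat R-d\varphi\cdot I=\widehat R_a$. The equations
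\eqref{therm} read $D_vv=0$. In particular a trajectory traversed
backwards is again a trajectory. We denote by $F$ the generator of the
W-flow and by a prime the $D$-derivative along trajectories. We consider
$\theta=\varphi(v)$ as a function on $SM$.

A vector tangent to $SM$ is the velocity of a curve $v(u)\in SM$. Let $J$
be the velocity of the curve $\pi(v(u))$. We put
\[
J=av+\xi,\quad \xi\perp v,\qquad \chi=D_uv\perp v,
\]
and we use $(a,\xi,\chi)$ as linear coordinates in $T_vSM$. In these
coordinates $F=(1,0,0)$, and the vectors $(0,0,\chi)$ are tangent to the
fiber. The following equations are due to Wojtkowski
(\cite{W2}, (3.4)).

\begin{proposition}
The linearized W-flow is given by
\begin{equation}\label{lin}
a'=\varphi(\xi),\qquad \xi'=\chi-\theta\xi,\qquad \chi'=-\cR\xi ,
\end{equation}
where $\cR\xi=\widehat R_a(\xi,v)v$.
\end{proposition}

\begin{proof}
For a family of trajectories $x(t,u)$, with $v=\partial_tx$ and
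$J=\partial_ux$, we have
\[
a'v+\xi'=D_tJ=D_uv+T(v,J)=\chi+\varphi(\xi)v-\theta\xi .
\]
Since $D_tv=0$, we also have
$\chi'=D_tD_uv=\widehat R_a(v,J)v=-\cR\xi$.
\end{proof}

The operator $\cR$ need not be symmetric. We will use only the fact that
$\langle\cR\xi,\xi\rangle=\wK(\Pi)|\xi|^2$, where $\Pi$ is spanned by $v$
and $\xi$. The last two equations in \eqref{lin} form a closed system for
$z=(\xi,\chi)$, which describes the flow induced on $TSM/\mathbb RF$.
By a {\it solution} $z(t)$ we mean a solution of this system along some
trajectory. We put
\[
\|z\|^2=|\xi|^2+|\chi|^2,\qquad \cJ(z)=\langle\xi,\chi\rangle .
\]

\section{Negative Weyl connections and the Anosov property}

In Sections 3, 4 and 5 we assume that $M$ is compact and that the Weyl
connection is negative. We fix positive constants $k,m,\lambda$ such that
\[
\wK\leq-k,\qquad |E|\leq m,\qquad \lambda^2+m\lambda=k .
\]
By \eqref{lin} we have
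\begin{equation}\label{J}
\cJ'=|\chi|^2-\langle\cR\xi,\xi\rangle-\theta\cJ .
\end{equation}
The last term has no definite sign, so $\cJ$ need not increase. This term
cancels when we divide $\cJ$ by $|\xi|$. The monotonicity of $\cJ/|\xi|$,
proven below, is the counterpart of the convexity of the length of a
Jacobi field in Riemannian geometry.

\begin{lemma}\label{key}
Let $z(t)$ be a nonzero solution with $\cJ(z(0))\geq0$. Then for $t>0$ we
have $\cJ(z(t))>0$, and the function
\[
\cN=\frac{\langle\xi,\chi\rangle}{|\xi|}+\lambda|\xi|
\]
satisfies $\cN'\geq\lambda\cN$.
\end{lemma}

\begin{proof}
By \eqref{J} the function $\cJ\exp\int_0^t\theta$ is strictly increasing,
which gives the first claim. Hence for $t>0$ the functions $r=|\xi|$ and
$p=\cJ/r$ are smooth and positive. By \eqref{lin}
\begin{equation}\label{r}
r'=p-\theta r .
\end{equation}
Since $p\leq|\chi|$, we obtain from \eqref{J} and \eqref{r}
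\[
p'=\frac{\cJ'-pr'}{r}
=\frac{|\chi|^2-p^2-\langle\cR\xi,\xi\rangle}{r}\geq kr .
\]
Therefore
$\cN'=p'+\lambda r'\geq\lambda p+(k-m\lambda)r=\lambda\cN$.
\end{proof}

\begin{lemma}\label{growth}
There is a constant $C$ such that for every solution with
$\cJ(z(0))\geq0$, and for all $0\leq s\leq t$,

(i) $\|z(s)\|\leq Ce^{-\lambda(t-s)}\|z(t)\|$,

(ii) $|\xi(s)|\leq Ce^{-\lambda(t-s)}|\xi(t)|$,

(iii) $\|z(0)\|\leq Ce^{-\lambda t}|\xi(t)|$ if $t\geq1$.
\end{lemma}

\begin{proof}
The vectors $z$ with $\|z\|=1$ and $\cJ(z)\geq0$, over all points of $SM$,
form a compact set. By Lemma~\ref{key} there is $\delta>0$ such that
$\cJ(z(1))\geq\delta\|z(1)\|^2$ whenever $\cJ(z(0))\geq0$. Applying this
with the initial time $t-1$ we get $\cJ(z(t))\geq\delta\|z(t)\|^2$ for all
$t\geq1$. Hence, for a nonzero solution and $t\geq1$,
\begin{equation}\label{comp}
|\xi|\geq\delta\|z\|,\qquad
\lambda\delta\|z\|\leq\cN\leq(1+\lambda)\|z\| .
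\end{equation}
Now Lemma~\ref{key} gives (i) for $s\geq1$. During a unit of time $\|z\|$
changes by a bounded factor, so (i) holds for all $s\geq 0$. For $t\geq1$
the claims (ii) and (iii) follow from (i) and \eqref{comp}, with a larger
$C$. For $t\leq1$ the claim (ii) follows from \eqref{r}, which gives
$r'\geq-mr$.
\end{proof}

The substitution $(t,\chi,\theta)\mapsto(-t,-\chi,-\theta)$, which
corresponds to reversing the trajectory, preserves the equations for $z$
and changes the sign of $\cJ$. So both lemmas have counterparts in
negative time for solutions with $\cJ(z(0))\leq0$.

\begin{theorem}\label{anosov}
The W-flow of a negative Weyl connection on a compact manifold is an
Anosov flow, with the rates of expansion and contraction at least
$\lambda$.
\end{theorem}

\begin{proof}
For $v\in SM$ let $\cE^+(v)$, respectively $\cE^-(v)$, be the space of
initial values $z(0)$ of the solutions which are bounded for $t\leq0$,
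respectively for $t\geq0$. These families of linear subspaces are
invariant.

If a nonzero solution has $\cJ\leq0$ at some time, then it grows
exponentially as $t\to-\infty$. Hence $\cJ>0$ on $\cE^+\setminus\{0\}$,
and by Lemma~\ref{growth}(i)
\begin{equation}\label{unst}
\|z(t)\|\leq Ce^{\lambda t}\|z(0)\|\qquad
\text{for}\quad z(0)\in\cE^+,\ t\leq0 .
\end{equation}
In the same way $\cJ<0$ on $\cE^-\setminus\{0\}$, and the solutions in
$\cE^-$ decay at the rate $\lambda$ in positive time. In particular
$\cE^+\cap\cE^-=0$.

For $T>0$ the values $z(0)$ of the solutions with $\xi(-T)=0$ form a
subspace of dimension $n-1$. By Lemma~\ref{growth}(i) these solutions
satisfy the inequality in \eqref{unst} for $-T\leq t\leq0$. So any limit
point of these subspaces, as $T\to\infty$, is contained in $\cE^+$. Thus
$\dim\cE^+\geq n-1$, and likewise $\dim\cE^-\geq n-1$. It follows that
$TSM/\mathbb RF=\cE^+\oplus\cE^-$.

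Finally we lift these subspaces to $TSM$ by putting
\[
a(t)=\int_{-\infty}^t\varphi(\xi)\,ds\ \ \text{on}\ \cE^+,\qquad
a(t)=-\int_t^{\infty}\varphi(\xi)\,ds\ \ \text{on}\ \cE^- .
\]
The lifts are invariant by \eqref{lin}, and $|a|\leq mC\lambda^{-1}\|z\|$
on both of them. Together with $\mathbb RF$ they give an invariant
splitting of $TSM$ with the required uniform estimates. As usual, these
estimates imply the continuity of the splitting.
\end{proof}

\section{Weyl geodesics on the universal cover}

We lift all the structures to the universal cover $\wM$, with the group of
deck transformations $\Gamma=\pi_1(M)$ and the Riemannian distance $d$.
A {\it geodesic} will mean a Weyl geodesic
$\gamma_v(t)=\pi(\Phi^tv)$. The exponential map of the connection $D$ is
smooth and defined on all of $T_p\wM$. It is given by
$\exp_p(tv)=\gamma_v(t)$ for $|v|=1$.

There is no Gauss lemma for $D$, and the absence of conjugate points does
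not make $\exp_p$ a covering. The non-positive connections on
$\mathbb S^1\times\mathbb S^{n-1}$ illustrate this. We need to control the
component $a$ of Jacobi fields, and it is here that we use the
exponential estimates.

Let $w(u)=t(u)v(u)$, with $t(u)>0$ and $|v(u)|=1$, be a smooth curve in
$T_p\wM$, and let $q(u)=\exp_pw(u)$. A dot will denote the derivative with
respect to $u$. Let $(a,\xi,\chi)(s,u)$ solve \eqref{lin} along
$\gamma_{v(u)}(s)$, with the value $(0,0,\dot v)$ at $s=0$. For any
function $s(u)$ we have
\begin{equation}\label{vel}
\frac{d}{du}\exp_p\big(s(u)v(u)\big)
=\big(\dot s+a(s,u)\big)\Phi^sv+\xi(s,u).
\end{equation}

\begin{lemma}\label{est}
Let $L=1+mC/\lambda$. For $0\leq s\leq t=t(u)$ we have
\[
|\xi(s,u)|\leq Ce^{-\lambda(t-s)}|\dot q|,\qquad
|a(s,u)|\leq(L-1)|\dot q|,\qquad |\dot t|\leq L|\dot q| .
\]
If $t\geq1$ then also $|\dot v|\leq Ce^{-\lambda t}|\dot q|$.
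\end{lemma}

\begin{proof}
By \eqref{vel}, both $|\xi(t,u)|$ and $|\dot t+a(t,u)|$ are at most
$|\dot q|$. The first and the last inequality now follow from
Lemma~\ref{growth}(ii) and (iii). Integrating $a'=\varphi(\xi)$ we get the
second inequality, and then the third.
\end{proof}

\begin{theorem}\label{CH}
For every $p\in\wM$ the map $\exp_p:T_p\wM\to\wM$ is a diffeomorphism.
Every geodesic in $\wM$ satisfies
\begin{equation}\label{qg}
L^{-1}|t-s|\leq d(\gamma(t),\gamma(s))\leq|t-s| .
\end{equation}
The space $(\wM,d)$ and the group $\Gamma$ are Gromov hyperbolic.
\end{theorem}

\begin{proof}
If $\dot q=0$ then $\dot t=0$ and $\xi(t,u)=0$, so that $\dot v=0$ by
Lemma~\ref{key}. The differential of $\exp_p$ at the origin is the
identity. Hence $\exp_p$ is a local diffeomorphism.

We equip $T_p\wM$ with the Riemannian metric $\exp_p^*g$. By
Lemma~\ref{est} the proper function $w\mapsto|w|$ is $L$-Lipschitz in this
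metric. So closed bounded sets are compact, and the metric is complete.
A local isometry from a complete manifold to a connected one is a
covering, and therefore $\exp_p$ is a diffeomorphism. The Lipschitz
property now gives $|\exp_p^{-1}q|\leq L\,d(p,q)$. Since $p$ is arbitrary
we obtain \eqref{qg}.

Let $q(u)$ be a piecewise smooth loop in $\wM$, and let $p$ be a point
outside it. The geodesic segments from $p$ to the points $q(u)$ sweep out
a Lipschitz disc bounded by the loop. By \eqref{vel} and Lemma~\ref{est}
its area is
\[
\int\!\int_0^{t(u)}|\xi(s,u)|\,ds\,du\leq\frac C\lambda\int|\dot q|\,du .
\]
Thus $\wM$ satisfies a linear isoperimetric inequality. For the universal
cover of a compact Riemannian manifold this is equivalent to the Gromov
hyperbolicity of $\wM$, and of $\Gamma$ (\cite{Gr1}; see also the Filling
Theorem in \cite{Br}, and \cite{B-H}, III.$\Gamma$.2).
\end{proof}

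We denote by $[p,q]$ the unique geodesic segment joining $p$ and $q$, and
by $\ell(p,q)$ its length. By reversibility both are symmetric in $p,q$.

\begin{lemma}\label{conv}
Let $d(q,q_1)\leq R$, $x\in[p,q]$ and $\tau=\ell(x,q)>2LR$. Then there is
$x_1\in[p,q_1]$ with $d(x,x_1)\leq CRe^{-\lambda(\tau-2LR)}$.
\end{lemma}

\begin{proof}
We join $q$ to $q_1$ by a unit speed curve $q(u)=\exp_p(t(u)v(u))$ of length
at most $R$. It avoids $p$, since $d(p,q)\geq\tau/L>R$. Let $s(u)$ be the
solution of
\[
\dot s=-a(s,u),\qquad s(0)=\ell(p,x).
\]
Since $a(0,u)=0$, we have $s(u)\geq0$. As long as $s(u)\leq t(u)$,
Lemma~\ref{est} gives $|\dot s|,|\dot t|\leq L$, and hence
$t(u)-s(u)\geq\tau-2LR>0$. So the solution exists, and satisfies this
inequality, along the whole curve. The curve $\exp_p(s(u)v(u))$ goes from
$x$ to a point of $[p,q_1]$. By \eqref{vel} its velocity is $\xi(s(u),u)$,
and we apply Lemma~\ref{est} again.
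\end{proof}

Let $\partial\wM$ be the Gromov boundary of $\wM$, which is also the
boundary of $\Gamma$. By \eqref{qg} our geodesics are uniform
quasi-geodesics. The stability of quasi-geodesics has the following
standard consequences (\cite{B-H}, III.H.1 and III.H.3).

(Q1) A geodesic ray has an end point in $\partial\wM$, and a complete
geodesic has two different end points. Two rays, or two complete
geodesics, with the same end points are at a finite Hausdorff distance.

(Q2) If $v_j\to v$ and $t_j\to\infty$, where $t_j=\infty$ is allowed, then
$\gamma_{v_j}(t_j)\to\gamma_v(\infty)$.

(Q3) If the ends of a sequence of segments, or of complete geodesics,
converge to two different points of $\partial\wM$, then all of them meet
a fixed compact set.

\begin{proposition}\label{bdry}
For every $p\in\wM$ the map $v\mapsto\gamma_v(\infty)$ is a homeomorphism
of the unit sphere $S_p\wM$ onto $\partial\wM$. Any two different points
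of $\partial\wM$ are joined by exactly one geodesic.
\end{proposition}

\begin{proof}
By (Q2) the map is continuous. Applying (Q2) to the segments $[p,q_j]$,
where $q_j$ tends to a given boundary point, we see that it is onto.
Suppose that $\gamma_{v_0}(\infty)=\gamma_{v_1}(\infty)$. By (Q1) there is
$R$ such that every point $\gamma_{v_0}(T)$ is joined to the ray
$\gamma_{v_1}$ by a curve of length at most $R$. Along this curve
$t(u)\geq T-LR$. For large $T$, Lemma~\ref{est} gives
$|v_0-v_1|\leq CRe^{-\lambda(T-LR)}$. Hence $v_0=v_1$, and the map is a
homeomorphism.

Let $p_j$ and $q_j$ tend to two different boundary points. By (Q3) and
(Q2), a subsequence of $[p_j,q_j]$ converges to a geodesic joining these
points. Suppose that $\gamma$ and $\gamma_1$ are two such geodesics, at a
Hausdorff distance less than $R$. Let $x=\gamma(0)$, $p=\gamma(-T)$ and
$q=\gamma(T)$, and let $p_1,q_1\in\gamma_1$ be within the distance $R$
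from $p,q$. Lemma~\ref{conv} gives $x_1\in[p,q_1]$ with $d(x,x_1)\to0$ as
$T\to\infty$. Then $\ell(x_1,p)\geq d(x_1,p)\to\infty$. Applying the lemma
to the segments $[q_1,p]$ and $[q_1,p_1]\subset\gamma_1$, we get
$x_2\in\gamma_1$ with $d(x_1,x_2)\to0$. Since $\gamma_1$ is a closed set,
it contains $x$. The point $x\in\gamma$ was arbitrary, so the two
geodesics coincide.
\end{proof}

This completes the proof of part (ii) of the Main Theorem.

\begin{corollary}\label{top}
If a compact manifold carries a negative Weyl connection, then it is
aspherical, its fundamental group has exponential growth, and every
nontrivial abelian subgroup of this group is infinite cyclic. In
particular tori carry no negative Weyl connections. A compact 3-manifold
carries a negative Weyl connection if and only if it carries a metric of
constant negative curvature.
\end{corollary}

\begin{proof}
Since $\wM$ is contractible, $\Gamma$ is torsion free. It is a hyperbolic
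group with infinite boundary, and such groups have the stated properties,
\cite{Gr1}. By the geometrization theorem of Thurston and Perelman, a
compact aspherical 3-manifold with no $\mathbb Z^2$ in its fundamental
group is hyperbolic. For the converse we take $E=0$.
\end{proof}

\begin{theorem}\label{mix}
The W-flow is topologically mixing. If $g_0$ is a Riemannian metric of
negative curvature on $M$, then the W-flow is orbit equivalent to the
geodesic flow of $g_0$.
\end{theorem}

\begin{proof}
Every nontrivial element of $\Gamma$ has two fixed points in
$\partial\wM$. By Proposition~\ref{bdry} it preserves the oriented geodesic
joining them, which therefore projects to a periodic orbit. In a
hyperbolic group with infinite boundary such pairs of fixed points are
dense among all pairs of boundary points (\cite{Gr1}, 8.2). Given
$v\in S\wM$, we approximate the end points of $\gamma_v$ by such pairs. By
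(Q3) and (Q2), a subsequence of the respective geodesics converges, together
with the tangent vectors, to a geodesic with the same end points as
$\gamma_v$. By uniqueness it is $\gamma_v$.

Hence periodic orbits are dense in $SM$. Since $SM$ is connected, the
spectral decomposition shows that the Anosov flow $\Phi^t$ is transitive.
A transitive Anosov flow is either topologically mixing or a suspension,
\cite{Pl}. In the second case there is a map $SM\to\mathbb S^1$ with
positive degree on every periodic orbit. For $n\geq3$ the projection
$SM\to M$ induces an isomorphism of fundamental groups, so a closed
geodesic and its reverse give periodic orbits with opposite degrees. Hence
the flow is mixing.

For the last claim we follow the averaging argument of Gromov,
\cite{Gr2}. Let $\Phi_0^t$ be the geodesic flow of $g_0$. The lifts of $g$
and $g_0$ are bi-Lipschitz equivalent, so they have the same boundary.
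For $v\in S\wM$ we take the oriented $g_0$-geodesic with the same end
points as $\gamma_v$, and we let $h(v)$ be its unit tangent vector at the
point $g_0$-nearest to $\gamma_v(0)$. The map $h$ is continuous and
$\Gamma$-equivariant, and it moves base points by a bounded distance. By
Proposition~\ref{bdry} it induces a bijection between the sets of orbits.

We have $h(\Phi^tv)=\Phi_0^{\tau(t,v)}h(v)$ for a continuous cocycle
$\tau$. By \eqref{qg} there is $T$ such that $\tau(t,v)\neq0$ for all $v$
and all $t\geq T$. Since $\tau(t,v)\to+\infty$ as $t\to\infty$, we get
$\tau(T,v)>0$. We put
\[
h_1(v)=\Phi_0^{\sigma(0,v)}h(v),\qquad
\sigma(t,v)=\frac1T\int_t^{t+T}\tau(s,v)\,ds .
\]
Then $h_1(\Phi^tv)=\Phi_0^{\sigma(t,v)}h(v)$, and
$\partial_t\sigma=\tau(T,\Phi^tv)/T$ has a positive lower bound. So $h_1$
is a continuous equivariant bijection which takes oriented orbits to
oriented orbits. It descends to a homeomorphism of the compact unit
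tangent bundles.
\end{proof}

\section{Entropy production}

Let $\omega$ be the Liouville volume on $SM$. The field $F$ is the sum of
the geodesic vector field of $g$ and the gradient of the linear function
$\theta$ on the unit spheres. Hence $\dv_\omega F=-(n-1)\theta$.

By Theorems~\ref{anosov} and \ref{mix} the W-flow has a unique SRB measure
$\mu$. Its {\it entropy production} is
\[
e=-\int\dv_\omega F\,d\mu=(n-1)\int\theta\,d\mu .
\]
For a transitive Anosov flow $e\geq0$, \cite{R}, and $e=0$ if and only if
$\dv_\omega F$ is the derivative of a smooth function along the flow (see
the introductions of \cite{D-P1,D-P2}; the smoothness comes from
\cite{L-M-M}).

\begin{theorem}
For a negative Weyl connection on a compact manifold the entropy
production vanishes if and only if $E$ is a gradient.
\end{theorem}

As in \cite{D-P2}, the proof rests on an integral identity of Pestov type.
We integrate with a weight chosen so that the term analogous to
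$\theta\cJ$ in \eqref{J} disappears.

\begin{proof}
If $\varphi$ is exact then $\theta$ is a derivative along the flow, and
$e=0$. Conversely, if $e=0$ then $\theta=FU$ for a smooth function $U$ on
$SM$. The 1-form $\beta=dU-\pi^*\varphi$ vanishes on $F$, so that
\[
\beta(a,\xi,\chi)=\langle H,\xi\rangle+\langle Z,\chi\rangle ,
\]
where the vectors $H(v),Z(v)\perp v$ depend smoothly on $v\in SM$. Note
that $Z$ is the gradient of $U$ along the unit spheres.

By Cartan's formula the Lie derivative of $\beta$ along $F$ is
$-i_F\pi^*d\varphi$. Evaluating it with the help of \eqref{lin} we get
\[
\langle H',\xi\rangle+\langle H,\chi-\theta\xi\rangle
+\langle Z',\chi\rangle-\langle Z,\cR\xi\rangle=-d\varphi(v,\xi)
\]
for all $\xi,\chi\perp v$. Taking $\xi=0$ we obtain $Z'=-H$. Taking then
$\chi=0$ and $\xi=Z$, we find that the function $\psi=\langle H,Z\rangle$
satisfies
\[
F\psi-\theta\psi=-|H|^2+\langle\cR Z,Z\rangle-d\varphi(v,Z).
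\]
On the other hand, since $FU=\theta$,
\[
\dv_\omega\big(e^{(n-2)U}\psi F\big)=e^{(n-2)U}(F\psi-\theta\psi).
\]
It follows that
\begin{equation}\label{pestov}
\int_{SM}e^{(n-2)U}\big(|H|^2-\langle\cR Z,Z\rangle\big)\,\omega
=-\int_{SM}e^{(n-2)U}d\varphi(v,Z)\,\omega .
\end{equation}

Let us write $d\varphi(v,Z)=\langle\Omega v,Z\rangle$ with a skew-symmetric
operator $\Omega$. On each unit sphere the integrand on the right is the
derivative of $e^{(n-2)U}/(n-2)$ along the infinitesimal rotation
$v\mapsto\Omega v$. So the right hand side of \eqref{pestov} vanishes.
Since $-\langle\cR Z,Z\rangle\geq k|Z|^2$, we conclude that $H=Z=0$. Thus
$U$ is a function on $M$, and $\varphi=dU$.
\end{proof}

The proof of the Main Theorem is now complete.

\section{Non-positive Weyl connections on fillings of hyperbolic manifolds}

Let $E$ be a parallel field of length $c>0$ on a Riemannian product
$\mathbb S^1\times N$, tangent to the first factor. Every plane is spanned
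by $aE/c+bY_1$ and $Y_2$, where $a^2+b^2=1$ and $Y_1,Y_2$ are orthonormal
vectors tangent to $N$. By \eqref{curv} its curvature is
\begin{equation}\label{prod}
\wK=b^2\big(K(Y_1,Y_2)-c^2\big).
\end{equation}
So the connection is non-positive if the curvatures of $N$ do not exceed
$c^2$ (\cite{T-W}, Proposition 2.4).

We will glue such products into the cusps of a hyperbolic manifold. The
field $E$ will be very small, so that it does no harm in the negatively
curved part, and $N$ will be very large. In this respect the construction
is related to Gromov's metrics of almost non-positive curvature on
$\mathbb S^3$, \cite{B-G}, which were extended to other 3-manifolds by
Bavard, \cite{B}. The difficulty lies in the transition region, where the
Riemannian curvature tends to zero and the smallness of $E$ does not help.
It is resolved by the following identity.

\begin{lemma}\label{square}
Let $(B,g_B)$ be a flat manifold. On $\mathbb R\times\mathbb S^1\times B$
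we consider
\[
g=d\rho^2+f(\rho)^2(dy^2+g_B),\qquad \varphi=\epsilon\,dy ,
\]
where $f>0$ and $\epsilon$ is a constant. Let $\nu=\partial_\rho$. Then for
every plane $\Pi$
\[
\wK(\Pi)=-\frac{f''}{f}|\nu_\Pi|^2
-\Big|\Big(E+\frac{f'}{f}\nu\Big)_{\!\perp}\Big|^2 ,
\]
where the subscripts denote the components in $\Pi$ and orthogonal to
$\Pi$. In particular, if $f$ is convex then the connection is non-positive
for every $\epsilon$.
\end{lemma}

\begin{proof}
For a warped product with flat fibers we have
\begin{equation}\label{warp}
K(\Pi)=-\frac{f''}{f}|\nu_\Pi|^2-\Big(\frac{f'}{f}\Big)^2|\nu_\perp|^2 .
\end{equation}
Further $E=\epsilon f^{-2}\partial_y$, and $\partial_y$ is a Killing field.
Hence
\[
\langle\nabla_XE,X\rangle
=-2\frac{f'}{f}\langle\nu,X\rangle\langle E,X\rangle .
\]
Since $\langle\nu,E\rangle=0$, we get
\[
\dv_\Pi E=-2\frac{f'}{f}\langle\nu_\Pi,E_\Pi\rangle
=2\frac{f'}{f}\langle\nu_\perp,E_\perp\rangle .
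\]
It remains to substitute into \eqref{curv}.
\end{proof}

Let $W$ be a complete non-compact hyperbolic $n$-manifold of finite volume,
all of whose cusps have tori as cross-sections. Each cusp has the form
$(-\infty,0]\times T$, with the metric $d\rho^2+e^{2\rho}g_0$, where
$(T,g_0)$ is a flat torus. For each cusp we choose an affine diffeomorphism
$T\cong\mathbb S^1\times B$, where $B=\mathbb T^{n-2}$, and a compact
manifold $N$ with the boundary $B$. Cutting off the cusps and attaching the
manifolds $\mathbb S^1\times N$ we obtain a compact manifold without
boundary, which we call a {\it filling} of $W$. The usual Dehn fillings,
along arbitrary slopes, correspond to $N=D^2\times\mathbb T^{n-3}$.

\begin{proposition}\label{fill}
Every filling of $W$ carries a non-positive Weyl connection, which is
negative on a non-empty open set.
\end{proposition}

\begin{proof}
We proceed in four steps, carried out in all the cusps. The first two are
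familiar Riemannian deformations of a cusp, compare \cite{Le}. Let
$y\in\mathbb R/\mathbb Z$ be the coordinate in $\mathbb S^1$, let $g_B$ be
the standard flat metric on $B$, and let $g_1=dy^2+g_B$.

Step 1. We change the shape of the cusp.

Both $g_0$ and $g_1$ are translation invariant, and so is
$g_\sigma=(1-\sigma)g_0+\sigma g_1$. We consider the metric
$d\rho^2+e^{2\rho}g_{\sigma(\rho)}$, where $0\leq\sigma\leq1$, $\sigma=0$
near $\rho=0$, and $\sigma=1$ for $\rho\leq\rho_1+1$. The tori
$\rho=const$ are flat, and their shape operators
\[
S=I+\tfrac12\sigma'g_\sigma^{-1}(g_1-g_0)
\]
are parallel along them. By the equations of Gauss, Codazzi and Riccati
the curvature tensor is expressed by $S\wedge S$ and $S'+S^2$. So the
sectional curvatures are uniformly close to $-1$ if $\sigma'$ and
$\sigma''$ are small. We choose $\rho_1<0$ with large modulus, and such a
function $\sigma$, so that the curvatures remain negative.

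Step 2. We make the end cylindrical.

Let $\psi$ be a smooth non-decreasing function, equal to $0$ for
$\rho\leq\rho_1-1$ and to $1$ for $\rho\geq\rho_1$. We define $f$ by
$f'=\psi e^\rho$ and $f(\rho_1)=e^{\rho_1}$. This function is convex, and
$f\geq e^\rho$, with equality for $\rho\geq\rho_1$. It equals a constant
$f_0>0$ for $\rho\leq\rho_1-1$. In the region $\rho\leq\rho_1$ we replace
the metric by $d\rho^2+f^2g_1$.

Step 3. We introduce the field.

Let $\varphi_0$ be any 1-form on $W$ which is equal to $dy$ in the region
$\rho\leq\rho_1$ of every cusp, and let $\varphi=\epsilon\varphi_0$. In
these regions the Weyl connection is non-positive for every $\epsilon$, by
Lemma~\ref{square}. The closure of their complement is compact and has
negative Riemannian curvature. By \eqref{curv} we can fix $\epsilon>0$ so
small that the Weyl connection is negative there. For $\rho\leq\rho_1-1$
the metric is a product, and $E$ is parallel, of length $c=\epsilon/f_0$.

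Step 4. We close the end.

We take a metric on $N$ which is a product near the boundary and induces
$g_B$ on it. We multiply it by a constant $A^2$, so large that the
sectional curvatures do not exceed $c^2$. Then we attach a collar
$[0,l]\times B$ with the metric $dr^2+w(r)^2g_B$, where $w>0$ is equal to
$A$ near $0$ and to $f_0$ near $l$. For large $l$ we can choose $w$ with
$|w''/w|\leq c^2$. By \eqref{warp} the curvatures of the collar do not
exceed $c^2$ either.

We have obtained a metric $g_N$ on $N$ with curvatures at most $c^2$, which
near the boundary is the product of an interval and $(B,f_0^2g_B)$. By
\eqref{prod} the metric $f_0^2dy^2+g_N$ and the form $\epsilon\,dy$ define
a non-positive connection on $\mathbb S^1\times N$. They fit smoothly with
the metric and the form on $W$, cut at $\rho=\rho_1-2$.
\end{proof}

\begin{theorem}
Every compact 3-manifold carries a non-positive Weyl connection. So does
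the sphere $\mathbb S^4$.
\end{theorem}

\begin{proof}
By a theorem of Myers and the hyperbolization theorem of Thurston, every
loop in a compact 3-manifold $M$, orientable or not, is homotopic to a knot
whose complement $W$ is a complete hyperbolic manifold of finite volume
(\cite{My2}; for the existence of such knots in orientable manifolds see
\cite{My1}). We take a null-homotopic knot. Its tubular neighborhood is a
solid torus, so $M$ is a Dehn filling of $W$. Ivan\-\v si\'c proved that
the standard smooth $\mathbb S^4$ is a Dehn filling of a hyperbolic
4-manifold of finite volume with five cusps, all with the cross-section
$\mathbb T^3$, \cite{I1,I2}. In both cases we apply
Proposition~\ref{fill}.
\end{proof}

Let us look at the torus $\mathbb T^3$. It is conjectured in \cite{T-W}
that all non-positive Weyl connections on tori come from constant fields.
Our example shows that this fails even if we allow parallel fields of
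arbitrary metrics. Indeed, a nonzero parallel field gives some zero
curvature at every point, and a non-positively curved Riemannian torus is
flat, while our connection is negative on an open set.

The example can even be made locally Riemannian. The complement $W$ of
three disjoint circles in $\mathbb T^3$, parallel to the three coordinate
axes, is the complement of the Borromean rings, so it is hyperbolic. In
each cusp the form $dx_1+dx_2+dx_3$ is cohomologous to $dy$. Hence in
Step 3 we can choose a closed form $\varphi_0$.

The first statement of the theorem does not extend to dimension 4. For
instance, the connected sum of two copies of
$\mathbb S^1\times\mathbb S^3$ is excluded by the following version of the
Chern--Milnor inequality.

\begin{proposition}
A compact 4-manifold with a non-positive Weyl connection has non-negative
Euler characteristic.
\end{proposition}

\begin{proof}
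We may assume that the manifold is oriented. With the notation
$(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$ we have
$D_X=\nabla_X+X\wedge E$, which gives (cf. \cite{W1})
\[
\widehat R_a(X,Y)=R(X,Y)-PX\wedge Y-X\wedge PY,
\]
where $PX=\nabla_XE-\varphi(X)E+\frac12|E|^2X$. Splitting $P$ into the
symmetric and the skew-symmetric part we get $\widehat R_a=R_0+A$, as
operators on 2-vectors. Here $R_0$ has all the symmetries of a Riemannian
curvature tensor, and its sectional curvatures are $\wK$. The operator $A$
is induced by an element of $\mathfrak{so}(4)$, so it is skew-symmetric and
commutes with the Hodge star. Hence the Euler form of the metric
connection $D$ is a positive multiple of
\[
\tr(*\widehat R_a*\widehat R_a^{\,T})=\tr(*R_0*R_0)+\tr(AA^T).
\]
The first term is non-negative by the pointwise inequality of Milnor,
\cite{C}, which holds for every curvature tensor with non-positive
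sectional curvatures in dimension 4. The second term is a sum of squares.
\end{proof}

\section{Stretched non-positivity on compact manifolds}

In Section 6 the field $E$ had to be small. We now show that there are no
such examples if the field can be stretched.

\begin{theorem}
A divergence free SNP vector field on a compact Riemannian manifold is
parallel.
\end{theorem}

\begin{proof}
We may assume that the open set $M_0=\{E\neq0\}$ is not empty. On $M_0$ we
write $E=fX$ with $f=|E|$. By Proposition 3.1 of \cite{T-W}, a divergence
free SNP field on a compact manifold satisfies
\begin{equation}\label{TW}
df(X)=0,\qquad \langle\nabla_YE,Y\rangle=0\ \ \text{for all}\ \ Y\perp X .
\end{equation}
So the operator $AY=\nabla_YX$ on $X^\perp$ is skew-symmetric, and
$\dv X=0$. We put
\[
\kappa=\nabla_XX,\qquad U=\log f,\qquad \zeta=\kappa+\nabla U .
\]
The field $\zeta$ is orthogonal to $X$.

Let $X,Y_1,Y_2$ be orthonormal, and let $\Pi$ be spanned by $aX+bY_1$ and
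$Y_2$, where $a=\sqrt{1-b^2}$. By \eqref{curv} and \eqref{TW}, the SNP
property gives for large $\gamma$
\[
K(\Pi)-\gamma^2f^2b^2-\gamma fab\,\langle\zeta,Y_1\rangle\leq0 .
\]
We substitute $b=-\langle\zeta,Y_1\rangle/(2\gamma f)$ and let
$\gamma\to\infty$. We obtain
$K(X,Y_2)+\frac14\langle\zeta,Y_1\rangle^2\leq0$. In particular all the
planes containing $X$ have non-positive curvature. Choosing $Y_1$ in the
direction of $\zeta$ we get
\begin{equation}\label{zeta}
|\zeta|^2\leq-4\Ric(X,X).
\end{equation}
Hence $\zeta$ is bounded on $M_0$.

Since $\dv X=0$, the Bochner formula reads
\[
\dv\kappa=\Ric(X,X)+\tr(\nabla X\circ\nabla X)=\Ric(X,X)-|A|^2 .
\]
Let $h$ be a smooth non-decreasing function on $\mathbb R$ which vanishes
near $-\infty$. The field $h(U)\kappa$ has compact support in $M_0$.
Integrating its divergence we get
\begin{equation}\label{boch}
\begin{aligned}
\int_{M_0}h(U)\big(|A|^2-\Ric(X,X)\big)
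&=\int_{M_0}h'(U)\big(\langle\nabla U,\zeta\rangle-|\nabla U|^2\big)\\
&\leq\frac14\int_{M_0}h'(U)|\zeta|^2 .
\end{aligned}
\end{equation}
We take $h(s)=h_0(s+j)$, where $h_0=0$ on $(-\infty,0]$ and $h_0=1$ on
$[1,\infty)$, and we let $j\to\infty$. The last integral tends to zero,
because its integrand is uniformly bounded and vanishes outside the set
$\{0<f\leq e^{1-j}\}$. The first integrand is non-negative by
\eqref{zeta}, and $h(U)$ increases to $1$. Hence $A=0$ and $\Ric(X,X)=0$ on
$M_0$, and then $\zeta=0$ by \eqref{zeta}.

Now the equality in \eqref{boch} says that $\int h'(U)|\nabla U|^2=0$ for
every admissible $h$. So $\nabla U=0$, and $\kappa=\zeta-\nabla U=0$. Thus
$f$ is locally constant on $M_0$. Since $f$ is continuous and $M$ is
connected, $f$ is a positive constant and $M_0=M$. Finally $A=0$ and
$\kappa=0$ mean that $\nabla X=0$.
\end{proof}

\end{document}
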